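\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Absolute Continuity, Wandering Vectors and Reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $W^{*}$-correspondences for which the absolutely continuous part of every isometric representation, faithful on the coefficients, is spanned by wandering vectors: they are the aperiodic ones. This answers a question of Muhly and Solel. The proof rests on a Hopf decomposition for arbitrary normal endomorphisms of von Neumann algebras. It follows that every isometric representation of every correspondence generates a reflexive algebra.
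\end{abstract}
\maketitle

\section{Introduction}

An isometry whose wandering vectors span its Hilbert space has an $H^{\infty}(\mathbb{T})$-functional calculus. The converse fails in just one way: the isometry may be an absolutely continuous unitary whose spectral measure vanishes on a set of positive Lebesgue measure (see \cite{We52}). For several isometries with orthogonal ranges there is no spectral measure, and the corresponding problem, raised in \cite{DKP,DLP}, is much harder. Kennedy showed that the exception disappears.

\begin{thm}[\cite{K11,K13}]\label{thm:Kennedy}
Let $V_{1},\ldots,V_{d}$, $d\geq2$, be isometries on $H$ with orthogonal ranges. The representation of the noncommutative disc algebra that they determine extends to an ultraweakly continuous representation of the noncommutative analytic Toeplitz algebra if and only if $H$ is spanned by wandering vectors.
\end{thm}

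Muhly and Solel developed absolute continuity for the Hardy algebra of any $W^{*}$-correspondence in \cite{MS11}, and in \cite{MS12} they proved a Nevanlinna-Pick theorem at absolutely continuous points. They observed there that the set of these points is far from understood. At the end of \cite{MS11} they asked whether Kennedy's results on wandering vectors extend to their setting. Davidson, Dor-On and Li \cite{DDL} answered this for the correspondences of countable directed graphs, by a reduction to Kennedy's theorem and to the case of a cycle. To our knowledge that is the most general result so far. Here we answer the question for all correspondences.

The heart of the matter can be stated without correspondences. The isometries of Theorem \ref{thm:Kennedy} define an endomorphism $x\mapsto\sum V_{i}xV_{i}^{*}$ of $B(H)$, and both conditions in the theorem are properties of that endomorphism. So let $\Theta$ be any normal $*$-endomorphism, not necessarily unital or injective, of any von Neumann algebra $N$. We write $c(e)$ for the central support of a projection $e$.

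\begin{defn}
A positive $x\in N$ is \emph{summable} if $U(x):=\sum_{k\geq0}\Theta^{k}(x)$ is bounded. A projection $w$ is \emph{wandering} if $w\Theta^{k}(w)=0$ for all $k\geq1$. The supremum of the summable projections is denoted $p_{ac}$, and that of the wandering projections $p_{w}$. A nonzero central projection $z$ is \emph{periodic} if there are $n\geq1$ and a unitary $S\in Nz$ with $z\Theta^{n}(x)=SxS^{*}$ for all $x\in N$.
\end{defn}

Clearly $p_{w}\leq p_{ac}$. The projection $p_{ac}$ is the transient projection of \cite{GK}, and for an automorphism the condition $p_{ac}=1$ is integrability in the sense of \cite{CT}. When $N$ is abelian, $p_{w}=p_{ac}$; these are the two usual descriptions of the dissipative part in Hopf's decomposition. In general, periodicity is the only obstruction to equality.

\begin{thm}\label{thm:Hopf}
Let $z_{*}:=c(p_{ac})-c(p_{w})$. Then $p_{ac}-p_{w}=z_{*}p_{ac}$, the map $\theta(x):=z_{*}\Theta(x)$ is an automorphism of $Nz_{*}$, and $z_{*}$ is a sum of periodic projections. In particular, if $\Theta$ has no periodic projection, then $p_{ac}=p_{w}$.
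\end{thm}

This contains Theorem \ref{thm:Kennedy}, which we do not use. Like Kennedy, we produce a wandering vector by successive approximation, a method that goes back to Brown \cite{Br}. The difficulty is that there need be no isometries with orthogonal ranges to make room for the corrections, even after passing to a corner. We find room instead by counting with the center-valued trace. This yields a correction that is spread over many vectors, and random phases combine them into one. The consequences for Hardy algebras are stated in the next section.

\section{Background and the Main Theorem}

We use the notation of \cite{MS12}. Thus $E$ is a $W^{*}$-correspondence over a $W^{*}$-algebra $M$, with faithful unital left action $\varphi$, tensor algebra $\mathcal{T}_{+}(E)$ and Hardy algebra $H^{\infty}(E)$. In order to quote \cite{MS11}, we assume that $M$ has separable predual, that $E$ is countably generated, and that their representations act on separable spaces. The proofs of Theorems \ref{thm:Hopf} and \ref{thm:reflexive} make no use of separability.

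For a normal representation $\sigma$ of $M$ on $H$, the closed disc $\overline{\mathbb{D}(E,\sigma)}$ consists of the contractive $M$-module maps $\fz:E\otimes_{\sigma}H\to H$. Each gives a representation $\fz\times\sigma$ of $\mathcal{T}_{+}(E)$. One writes $\fz\in\mathcal{AC}(E,\sigma)$ if this extends to an ultraweakly continuous representation $F\mapsto\widehat{F}(\fz)$ of $H^{\infty}(E)$. On $N:=\sigma(M)'$ put $\Theta_{\fz}(x):=\fz(I_{E}\otimes x)\fz^{*}$. An element $a\geq0$ of $N$ is \emph{pure superharmonic} if $\Theta_{\fz}^{k}(a)\searrow0$, that is, if $a=\sum_{k}\Theta_{\fz}^{k}(b)$ for some $b\geq0$. Let $\cV_{ac}(\fz)$ be the closed span of the ranges of these elements.

\begin{thm}\label{thm:MS}
{\rm(i)} \cite[Theorems 4.6 and 4.7]{MS11} The pure superharmonic elements are the products $XX^{*}$ in which $X$ intertwines the universal induced representation with $\fz\times\sigma$. Moreover, $\fz\in\mathcal{AC}(E,\sigma)$ if and only if $\cV_{ac}(\fz)=H$.

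{\rm(ii)} \cite{MS12} Let $\sigma$ be faithful, let $\fz_{1},\ldots,\fz_{n}\in\mathcal{AC}(E,\sigma)$ be distinct, and let $W_{1},\ldots,W_{n}\in B(H)$. Put $\fz=\bigoplus\fz_{i}$ and $W=\bigoplus W_{i}$. There is an $F\in H^{\infty}(E)$ with $\norm{F}\leq1$ and $\widehat{F}(\fz_{i})=W_{i}$ for all $i$ if and only if $W^{(m)}aW^{(m)*}\leq a$ for every $m$ and every pure superharmonic element $a$ for $\Theta_{\fz}\otimes\mathrm{id}_{M_{m}}$.
\end{thm}

Suppose now that $\fz$ is an isometry, so that $\Theta=\Theta_{\fz}$ is an endomorphism. For any normal endomorphism $\Theta$ of $N\subseteq B(H)$, set
\[
E_{k}:=\{T\in B(H)\mid Tx=\Theta^{k}(x)T\text{ for all }x\in N\}.
\]
Every normal representation of $N$ is contained in a multiple of the identity representation, so
\begin{equation}\label{eq:Ek}
\overline{\mathrm{span}}\,E_{k}eH=\Theta^{k}(e)H\qquad\text{for every projection }e\in N.
\end{equation}
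When $\Theta=\Theta_{\fz}$, self-duality shows that $E_{k}$ is the image of $E^{\otimes k}$ under $\fz\times\sigma$. A vector $h$ is \emph{wandering} if $h\perp E_{k}h$ for all $k\geq1$. By \eqref{eq:Ek} this means that the projection onto $\overline{\sigma(M)h}$ is wandering. Hence the closed span $\cV_{w}(\fz)$ of the wandering vectors is $p_{w}H$. Passing to spectral projections of summable elements, we also have $\cV_{ac}(\fz)=p_{ac}H$.

\begin{defn}
$E$ is \emph{aperiodic} if there are no $n\geq1$ and no nonzero central projection $z\in M$ such that $z\cdot E^{\otimes n}$ is isomorphic to $Mz$ as a correspondence over $M$.
\end{defn}

The correspondence $\mathbb{C}^{d}$ is aperiodic when $d\geq2$. That of a graph is aperiodic when every cycle has an entry, and that of an automorphism is aperiodic when all its positive powers are properly outer. Our main theorem is the following.

\begin{thm}\label{thm:main}
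The correspondence $E$ is aperiodic if and only if $\cV_{ac}(\fz)=\cV_{w}(\fz)$ for every faithful normal representation $\sigma$ of $M$ and every isometry $\fz\in\overline{\mathbb{D}(E,\sigma)}$. In this event, for faithful $\sigma$, a point of $\overline{\mathbb{D}(E,\sigma)}$ lies in $\mathcal{AC}(E,\sigma)$ if and only if the space of its minimal isometric dilation is spanned by wandering vectors.
\end{thm}

The next theorem needs no hypothesis on $E$ or $\sigma$.

\begin{thm}\label{thm:reflexive}
For every isometry $\fz\in\overline{\mathbb{D}(E,\sigma)}$, the weak operator closure $\mathcal{S}$ of $(\fz\times\sigma)(\mathcal{T}_{+}(E))$ is reflexive. In particular, $\mathcal{S}$ has a nonzero wandering vector or is a von Neumann algebra. If $\cV_{ac}(\fz)=\cV_{w}(\fz)$, then $\mathcal{S}$ is also the ultraweak closure.
\end{thm}

The proof applies verbatim to the unital algebra generated by an isometric representation of a $C^{*}$-correspondence. The theorem is due to Deddens \cite{De} for one isometry, to Kennedy \cite{K11} for row isometries, and to Davidson, Dor-On and Li \cite{DDL} for graphs. Helmer \cite{He} treated classes of induced representations. For interpolation we obtain the following, in which the Lyapunov order is tested only on projections.

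\begin{cor}\label{cor:NP}
In Theorem \ref{thm:MS}{\rm(ii)}, suppose that $E$ is aperiodic and that the $\fz_{i}$ are isometries. Then $F$ exists if and only if $WPW^{*}\leq P$ for every projection $P$ that is pure superharmonic for $\Theta_{\fz}$.
\end{cor}

\begin{rem}
For periodic $E$, wandering vectors may be absent even when $H^{\infty}(E)$ is represented completely isometrically (compare \cite{LM}). Let $E=M$ be a $\mathrm{II}_{1}$ factor. Let $p(\zeta)$, $\zeta\in\mathbb{T}$, be a measurable field of nonzero projections whose traces have essential infimum $0$, and let $\fz$ be multiplication by $\zeta$ on $\int^{\oplus}L^{2}(M)p(\zeta)\,d\zeta$. This gives a faithful normal representation of $M\bar{\otimes}L^{\infty}(\mathbb{T})\supseteq H^{\infty}(E)$. If $h$ is wandering, the functional that $h(\zeta)$ defines on $M$ is a.e.\ independent of $\zeta$. Its support is subequivalent to almost every $p(\zeta)$, so $h=0$.
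\end{rem}

\section{The Proof of Theorem \ref{thm:Hopf}}

We use the comparison theory of projections, Dixmier's approximation theorem and the noncommutative Egorov theorem freely; see \cite{KR,Ta}. The center $Z$ of $N\subseteq B(H)$ is regarded as an algebra of functions. On a semifinite summand of $N$, $D$ denotes a faithful normal semifinite extended center-valued trace, and for $x,a\geq0$ we write $D(xa)$ for $D(x^{1/2}ax^{1/2})$. Note that $\Theta^{j}(Z)$ commutes with $\Theta^{k}(N)$ for $j\leq k$, and that $\Theta(c(e))\leq c(\Theta(e))$.

Let $\fn$ be the left ideal of those $v\in N$ for which $v^{*}v$ is summable. Put $\cH:=\ell^{2}(\mathbb{Z}_{+},H)$ and $\pi(x):=\mathrm{diag}(\Theta^{k}(x))_{k\geq0}$. For $v\in\fn$ define
\[
C_{v}:H\to\cH,\qquad C_{v}y:=(\Theta^{k}(v)y)_{k\geq0}.
\]
Then $C_{v}^{*}C_{v}=U(v^{*}v)$ and $C_{xv}=\pi(x)C_{v}$. If $w$ is wandering, $C_{w}^{*}$ is isometric on $\pi(w)\cH$. Our first lemma adapts an argument from \cite[Section 3]{DLP}.

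\begin{lem}\label{lem:pw}
If $w$ is a projection, $v\in w\fn$, and $C_{v}^{*}$ is bounded below on $\pi(w)\cH$, then the range of $C_{v}^{*}$ is $U(w')H$ for a wandering projection $w'$. Further, $p_{w}=c(p_{w})p_{ac}$.
\end{lem}

\begin{proof}
The range projection $P$ of $C_{v}^{*}$ lies between two positive multiples of $U(v^{*}v)$. So $\Theta^{k}(P)\searrow0$, and $w'=P-\Theta(P)$ will do. A summable projection under $c(p_{w})$ is a sum of projections $v^{*}v$ for which $w=vv^{*}$ is wandering. For small $t>0$ the operator $C_{w+tv}^{*}$ is bounded below on $\pi(w)\cH$. Hence $(w+tv^{*})H\subseteq p_{w}H$, and so $v^{*}v\leq p_{w}$.
\end{proof}

Call $\Theta$ \emph{conservative} if $p_{w}=0$. Then $\Theta$ is injective, and every projection $P$ with $\Theta(P)\leq P$ is fixed, because $P-\Theta(P)$ is wandering. In particular $\Theta$ is unital, and for each projection $e$ the projection $[e]:=\bigvee_{k\geq j}\Theta^{k}(e)$ is independent of $j$. Both $[e]$ and $c([e])$ are fixed.

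\begin{prop}\label{prop:key}
If $\Theta$ is conservative and $f$ is a nonzero summable projection, then $c(f)$ dominates a periodic projection.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:Hopf}, granting Proposition \ref{prop:key}]
The first assertion is Lemma \ref{lem:pw}. The ideals $Nc(p_{ac})$ and $Nc(p_{w})$ are invariant, so $\theta^{k}=z_{*}\Theta^{k}$ on $Nz_{*}$, and $\theta$ is conservative. Each nonzero central projection under $z_{*}$ dominates a nonzero summable projection. By the proposition, $z_{*}$ is a sum of projections $z$ that are periodic for $\theta$. If $z\theta^{n}=\mathrm{Ad}\,S$, then $z\Theta^{n}(z_{*})=z$, so $z$ is periodic for $\Theta$ too.

For such a $z$, $d:=\theta^{n}(z)-z$ is a projection. The $\theta^{k}(d)$ commute and $\sum_{k}\theta^{k}(d)\leq n$. Hence $\bigvee_{k\geq j}\theta^{k}(d)\to0$, and $d=0$ by conservativity. Thus $\theta^{n}(Nz)=Nz$, and $\theta$ is onto.
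\end{proof}

For the rest of the section we assume that $\Theta$ is conservative and that $c(f)$ dominates no periodic projection. We shall reach a contradiction by constructing a projection $P$ with $\Theta(P)\lneq P$. We begin with two forms of recurrence.

\begin{lem}\label{lem:rec}
{\rm(i)} Let $g,p$ be projections such that $p$ commutes with $\Theta^{n}(N)$ and $c(p)\geq c(g)$. Then $\bigvee_{k\geq n}c(p\Theta^{k}(g))\geq c(g)$. If $g$ is finite, then $\sum_{k\geq n}D(p\Theta^{k}(g))=\infty$ on $c(g)$.

{\rm(ii)} Let $g$ be a summable projection, let $b$ be summable, $a=U(b)$ and $\kappa>0$. There are summable projections $e_{1}\precsim e_{2}\precsim\cdots$ with $\norm{e_{j}ae_{j}}\leq\kappa$ and $\bigvee c(e_{j})=c(g)$. If $g$ is abelian, then $D(e_{j})\to\infty$ on $c(g)$. If all $\Theta^{k}(g)$ are finite, so are the $e_{j}$.
\end{lem}

\begin{proof}
Let $z\leq c(g)$ be a nonzero central projection.

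(i) If $zp[g]=0$, the normal homomorphism $x\mapsto zp\Theta^{n}(x)$ kills $[g]$ and hence the fixed projection $c([g])$. This gives $zp=0$, which is false. So $\bigvee_{k\geq j}zp\Theta^{k}(g)=zp[g]\neq0$ for every $j\geq n$, and both assertions follow.

(ii) Let $q=[g]$. Replacing $b$ by $q(b+g)q$, we may assume that $a$ has support $q$. We claim that $a\geq\delta zq$ is impossible for $\delta>0$. It would give $a\geq\delta zq+z^{\perp}\Theta(a)$ and, by iteration,
\[
a\geq\delta q\sum_{k\geq0}z^{\perp}\Theta(z^{\perp})\cdots\Theta^{k-1}(z^{\perp})\Theta^{k}(z)=\delta q[z].
\]
But $q[z]$ is fixed and nonzero, while $\Theta^{k}(a)\to0$.

Let $q_{j}$ be the spectral projection of $\sum2^{-k}\Theta^{k}(g)$ for $[1/j,\infty)$. These projections are summable and increase to $q$, and they are finite if all $\Theta^{k}(g)$ are. Put $e_{j}=c(g)q_{j}1_{[0,\kappa]}(q_{j}aq_{j})$. Then $e_{j}\wedge e_{j+1}^{\perp}=0$, so $e_{j}\precsim e_{j+1}$. If $ze_{j}=0$ for all $j$, then $a\geq\kappa zq$, contrary to the claim.

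Finally let $g$ be abelian, with $D(g)=c(g)$, and suppose that the $D(e_{j})$ are bounded on $z$. With $\psi(t)=(1-t/\kappa)_{+}$, the operators $zq_{j}\psi(q_{j}aq_{j})\leq e_{j}$ converge strongly to $zq\psi(a)$, which therefore has bounded trace. So the integer-valued functions $D(z1_{(0,\delta)}(a))$ decrease to $0$ with $\delta$. One of them vanishes on a nonzero central subprojection of $z$, again contrary to the claim.
\end{proof}

A \emph{loop of length} $k$ is an element of $E_{k}\cap N$. The loops of length $0$ are the central elements. If $W,W'$ are loops of lengths $j\leq k$, then $WW'$ and $W^{*}W'$ are loops of lengths $k+j$ and $k-j$. Loops can be detected in corners:
\begin{equation}\label{eq:corner}
\parbox{0.85\textwidth}{if $t\in\Theta^{k}(g)Ng$ and $\Theta^{k}(x)t=tx$ for all $x\in gNg$, then $t=Wg$ for a loop $W$ of length $k$.}
\end{equation}
Indeed, take $W=\sum\Theta^{k}(x_{i})tx_{i}^{*}$, where the $x_{i}\in Ng$ are partial isometries, one of them equal to $g$, with $\sum x_{i}x_{i}^{*}=c(g)$. We now fix a nonzero central $z_{0}\leq c(f)$ and an integer $n$, according to the following alternative.

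\smallskip
(a) If $Nc(f)$ contains no nonzero loop of positive length, put $z_{0}=c(f)$ and $n=1$.

(b) Otherwise let $n$ be the least such length. Let $S$ be the partial isometry in the polar decomposition of a nonzero loop of length $n$ in $Nc(f)$; it is again a loop. Put $z_{0}=S^{*}S$ and $p=z_{0}-SS^{*}$. Then $p$ commutes with $\Theta^{n}(N)$, and $c(p)=z_{0}$, since otherwise $z_{0}-c(p)$ would be periodic.

\smallskip
In case (b) the operators $S^{k}p$ will play the part of the words $12^{k}$ in \cite{K11}. They satisfy
\begin{equation}\label{eq:word}
pS^{*k}WS^{k}p=0\quad\text{if }W\text{ is a loop of length }l\text{ and }1\leq l\leq kn.
\end{equation}
To see this, write $l=jn+i$ with $0\leq i<n$. The loop $z_{0}S^{*j}W$ has length $i$, so it vanishes unless $i=0$. If $i=0$ it is central, and the product in \eqref{eq:word} is a multiple of $pS^{j}p=0$. For $n\leq\mu\leq m$ we define integers $k=k(\mu,m)$ and $d=d(\mu,m)$ by
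\begin{equation}\label{eq:kd}
d=\mu+kn,\qquad2m\leq d<2m+n.
\end{equation}
Then $kn\geq m$. For fixed $m$ there are at most $n$ values of $d$, and the operators $S^{k}p$ that belong to the same $d$ have orthogonal ranges.

An operator $T$ on $\cH$ is called \emph{Toeplitz} if its matrix entries lie in $N$ and $T_{j+1,k+1}=\Theta(T_{jk})$. For a projection $g$, a \emph{$g$-family} is a finite family $\bv=(v_{i})$ in $g\fn$ with $\sum v_{i}v_{i}^{*}\leq g$. Given $r\in\fn$ and $\lambda>0$, we attach to it
\begin{equation}\label{eq:BG}
B_{\bv}:=\sum C_{v_{i}}^{*}C_{v_{i}},\qquad G_{\bv}:=\sum C_{v_{i}}YC_{v_{i}}^{*},
\end{equation}
where $Y:=(1+\lambda a)^{-1}$ and $a:=U(r^{*}gr)$. The next lemma, which is the main step, provides the room mentioned in the introduction.

\begin{lem}\label{lem:room}
There is a nonzero $\sigma$-finite projection $g_{0}\leq z_{0}$, finite or of type $\mathrm{III}$, with the following property. Let a projection $g\leq g_{0}$, an $r\in\fn$, a normal state $\phi$ and $\lambda,\epsilon>0$ be given. Then there are a projection $g'\leq g$ with $\phi(g-g')<\epsilon$ and a net of $g'$-families $\bv$ such that, with $Y$ formed from $g'$,
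\begin{enumerate}
\item $\norm{B_{\bv}}\leq2$ and $B_{\bv}\to0$ ultraweakly;
\item $G_{\bv}$ converges ultraweakly to an operator $G$ with $T^{-}\leq G\leq T^{+}$, where $T^{\pm}=\pi(g')T^{\pm}\pi(g')$ are self-adjoint Toeplitz operators, $T_{00}^{-}\geq\frac{1}{2}g'$ and $T_{00}^{+}\leq g'$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $r=gr$. To \emph{trim} $g$ is to replace it by a subprojection, at an arbitrarily small cost in $\phi$, and then to replace $r$ by $gr$. This decreases $a$. We shall trim finitely many times, and $g'$ is the final $g$.

\smallskip
\emph{Case 1: no nonzero summable projection $e\leq z_{0}$ has all $\Theta^{k}(e)$ finite.} Choose a nonzero $\sigma$-finite $g_{0}\leq z_{0}f$ that is abelian, of type $\mathrm{II}_{1}$ or of type $\mathrm{III}$. Let $\mathcal{E}$ be the set of summable projections $e$ with $\norm{eae}\leq1/(2\lambda)$. By Lemma \ref{lem:rec}(ii), after trimming there is an $e\in\mathcal{E}$ with $c(e)=c(g)$. We want $e$ to be properly infinite, which is automatic in type $\mathrm{III}$.

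If $g$ is finite, trim by a central projection so that $g$ is a finite sum of projections subequivalent to $e$. Let $s\precsim g$ be the support of $r^{*}r$ and put $\Psi(h)=\Theta(h)\wedge s^{\perp}$. Since $a=r^{*}r+\Theta(a)$, $\Psi$ maps $\mathcal{E}$ into itself. Also $\Theta(h)-\Psi(h)\precsim g$. So if $h$ is properly infinite, then so is $\Psi(h)$, and $c(\Psi(h))=c(\Theta(h))$. The supremum $z_{\infty}$ of the central supports of the properly infinite members of $\mathcal{E}$ therefore satisfies $\Theta(z_{\infty})\leq z_{\infty}$, and so it is fixed.

The members $h$ of $\mathcal{E}$ under $z_{\infty}^{\perp}$ are finite. By induction on $k$, so are all the $\Theta^{k}(h)$, because $\Theta^{k+1}(h)$ is the sum of $\Theta^{k}(\Psi(h))$ and finitely many projections subequivalent to $\Theta^{k}(ez_{\infty}^{\perp})$. The hypothesis of Case 1 now gives $ez_{\infty}^{\perp}=0$, that is, $c(g)\leq z_{\infty}$. After one more trimming we have a properly infinite $e\in\mathcal{E}$ with $c(e)=c(g)$.

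Choose partial isometries $w_{1},w_{2},\ldots$ with $w_{i}w_{i}^{*}=g$ and orthogonal initial projections under $e$, and put $P_{J}=\sum_{i>J}w_{i}^{*}w_{i}$. Then $rU(P_{J})r^{*}\searrow0$. By Egorov's theorem we may trim so that the convergence is in norm. Let $\bv$ be the family $v_{i}=J^{-1/2}gw_{i}$, $J<i\leq2J$. Then $\norm{B_{\bv}}\leq\norm{U(e)}/J$. Put
\[
T_{J}=\sum C_{v_{i}}C_{v_{i}}^{*},\qquad A_{J}=\sum C_{v_{i}}aC_{v_{i}}^{*}.
\]
These are uniformly bounded, since $C_{v_{i}}=\pi(v_{i})C_{e}$, and $T_{J}-\lambda A_{J}\leq G_{\bv}\leq T_{J}$. The operator $T_{J}$ is Toeplitz with $(T_{J})_{00}=g$, while $\lambda(A_{J})_{00}\leq\frac{1}{2}g$ and
\[
\norm{(A_{J})_{j+1,k+1}-\Theta((A_{J})_{jk})}=\Big\Vert\sum\Theta^{j+1}(v_{i})r^{*}r\Theta^{k+1}(v_{i}^{*})\Big\Vert\leq\norm{rU(P_{J})r^{*}}\to0.
\]
Any subnet along which $T_{J}$, $A_{J}$ and $G_{\bv}$ converge has the required properties.

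\smallskip
\emph{Case 2: some nonzero summable projection $f_{0}\leq z_{0}$ has all $\Theta^{k}(f_{0})$ finite.} We may take $f_{0}$ to be $\sigma$-finite, and either abelian or of type $\mathrm{II}_{1}$. We work in the invariant semifinite summand $Nc([f_{0}])$. Let $\cP_{K}$ be the set of finite sums of positive elements whose support projections $e$ satisfy $\norm{U(e)}\leq K$, and let $\cP=\bigcup_{K}\cP_{K}$. Each $\cP_{K}$ is stable under $\Theta$ and under multiplication by positive central elements.

\smallskip
\emph{Step 1: there are a nonzero projection $g_{0}\leq f_{0}$ and an $h\in\cP$ with $\norm{U(h)}\leq1$ and $D(h)=12D(g_{0})$.} In type $\mathrm{II}$ take $h=f_{0}/\norm{U(f_{0})}$ and a $g_{0}$ of the right dimension. Suppose $f_{0}$ is abelian, with $D(f_{0})=c(f_{0})$. It suffices to find $h'\in\cP$ such that $U(h')\leq U(f_{0})$ and $12\norm{U(f_{0})}\leq D(h')<\infty$ on some nonzero central $z\leq c(f_{0})$. We then take $g_{0}=zf_{0}$ and $h=12zh'/D(h')$.

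In case (b), $S^{k}p\Theta^{\mu}(f_{0})S^{*k}\leq\Theta^{d}(f_{0})$ in the notation \eqref{eq:kd}. Thus
\[
\sum_{2m\leq d<2m+n}D(\Theta^{d}(f_{0}))\geq\sum_{n\leq\mu\leq m}D(p\Theta^{\mu}(f_{0})).
\]
The right side tends to $\infty$ on $c(f_{0})$ by Lemma \ref{lem:rec}(i), so some $h'=\Theta^{d}(f_{0})$ will do.

In case (a), we claim that for each $k\geq1$ every nonzero central $z\leq c(f_{0})$ dominates a nonzero central $z'$ with $z'\Theta^{k}(z')=0$. Let $d$ be the least integer for which there is a nonzero central $z'\leq z$ such that $q:=z'\Theta^{k}(z'f_{0})$ has $D(q)\leq d$. By minimality, $D(\chi\Theta^{k}(\chi f_{0}))=d\chi$ for every central projection $\chi\leq z'$. So $\chi\Theta^{k}(\chi)q=\chi q$. Applying this also to $z'-\chi$, we get $\Theta^{k}(\chi)q=\chi q$. If $d\geq1$, a partial isometry from $z'f_{0}$ into $q$ satisfies \eqref{eq:corner}, which is impossible in case (a). So $q=0$, and the claim follows.

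By Lemma \ref{lem:rec}(i) and the claim, there are $L$ and $z\neq0$ such that $h'=z\sum_{k<L}\Theta^{k}(f_{0})$ has large enough trace on $z$, and $z\Theta^{k}(z)=0$ for $0<k<L$. Then
\[
U(h')=\sum_{j\geq0}\Big(\sum_{i\geq0,\ j-L<i\leq j}\Theta^{i}(z)\Big)\Theta^{j}(f_{0})\leq U(f_{0}).
\]

From now on $D(g_{0})=c(g_{0})$. For a central projection $z\leq c(g_{0})$, an $x\in(Nz)_{+}$ and a scalar $\alpha$,
\begin{equation}\label{eq:trace}
D(x)\leq\alpha z\quad\Longrightarrow\quad D(\Theta^{k}(x))\leq\alpha D(\Theta^{k}(zg_{0})),
\end{equation}
with equality on the right if there is equality on the left. Indeed, let $\nu$ be a normal state of $Z$ with $\nu(D(\Theta^{k}(g_{0})))<\infty$. Then $\nu\circ D\circ\Theta^{k}$ is a normal trace on $Nz$ that is finite at $zg_{0}$, so it is the composition of $D$ with a normal positive functional on $Zz$.

\smallskip
\emph{Step 2: after trimming, there is a bounded sequence $x_{j}\in\cP$ with $D(x_{j})$ finite a.e., $D(x_{j})\to\infty$ on $c(g)$, and $\lambda D(x_{j}a)\leq\frac{1}{8}D(x_{j})$.} For abelian $g$ this is Lemma \ref{lem:rec}(ii). In type $\mathrm{II}$ put $\kappa=1/(16\lambda)$. After trimming, the same lemma gives a summable projection $e'$ with $\norm{e'ae'}\leq\kappa$ and $D(e')=\beta c(g)$ for a scalar $\beta>0$.

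Let $\tau=\nu\circ D$ be a faithful normal tracial state on $g_{0}Ng_{0}$, and let $\epsilon'>0$. Choose $l$ with $\tau(r\Theta^{l}(U(e'))r^{*})<\epsilon'\kappa\beta$. Split $e'$ into $m$ equivalent projections. One of them, $e$, satisfies $\tau(r\Theta^{l}(U(e))r^{*})<\epsilon'\kappa\beta/m$. So the spectral projection of $r\Theta^{l}(U(e))r^{*}$ for $(\kappa\beta/m,\infty)$ has trace less than $\epsilon'$. The supremum of the range projections of the $r\Theta^{k}(e)$, $k<l$, lies under $g$ and has dimension at most $\frac{\beta}{m}\sum_{k<l}D(\Theta^{k}(g_{0}))$. Its trace is also less than $\epsilon'$ when $m$ is large. Trim $g$ by removing the supremum of these two projections. Now $rU(e)r^{*}\leq(\kappa\beta/m)g$, so that $D(rU(e)r^{*})\leq\kappa D(e)$.

Put $x_{j}=\sum_{k\leq j}\Theta^{k}(e)$. Since $a=\Theta^{k}(a)+\sum_{i<k}\Theta^{i}(r^{*}r)$, \eqref{eq:trace} gives
\[
D(x_{j}a)\leq\sum_{k\leq j}D(\Theta^{k}(eae))+\sum_{i<j}D(\Theta^{i}(rU(e)r^{*}))\leq2\kappa D(x_{j}).
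\]
Finally, $D(x_{j})\to\infty$ on $c(g)$ by Lemma \ref{lem:rec}(i).

\smallskip
\emph{Step 3: the count.} Since $D(h\Theta^{l}(a))\searrow0$, a central trimming gives an $l\geq1$ with $\lambda D(h\Theta^{l}(a))\leq1$ on $c(g)$. A last one gives a $j$ with $D(x_{j})>96\,l\norm{x_{j}}$ on $c(g)$. Let $z=c(g)$, replace $h$ by $zh$, and put $x=96zx_{j}/D(x_{j})$ and $A=1-Y\leq\lambda a$. Then
\begin{gather*}
\norm{U(h)}\leq1,\qquad D(h)=12z,\qquad D(h\Theta^{l}(A))\leq z,\\
\norm{x}\leq1/l,\qquad D(x)=96z,\qquad D(xA)\leq12z.
\end{gather*}
The operator $\Delta:=A-\Theta(A)=\lambda Yr^{*}r\Theta(Y)$ is a positive contraction whose support is subequivalent to $g$. Hence $D(\Delta)\leq z$.

Let $h_{j}=h+x$ for $0\leq j<l$ and $h_{j}=h$ for $j\geq l$, and put $F_{J}=\sum_{k=0}^{J}\Theta^{k}(h_{J-k})$. Let $u_{J}=\sum_{k=0}^{J}D(\Theta^{k}(zg_{0}))$, and let $u_{J}'$ be the part of this sum with $k>J-l$. Then $\norm{F_{J}}\leq2$, $D(F_{J})=12u_{J}+96u_{J}'$, and $u_{J}\to\infty$ on $z$. Writing $A=\sum_{k\leq J}\Theta^{k}(\Delta)+\Theta^{J+1}(A)$ and using \eqref{eq:trace}, we find
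\begin{equation}\label{eq:count}
D(F_{J}A)\leq2u_{J}+(u_{J}+12u_{J}')+12u_{J}'=\tfrac{1}{4}D(F_{J}).
\end{equation}
The three terms come from the $\Theta^{k}(\Delta)$, from $\Theta^{J+1}(A)$ against the translates of $h$, and from $\Theta^{J+1}(A)$ against the translates of $x$.

Next we use a recursion in the spirit of the filling scheme of \cite{CO}:
\[
R_{0}=h_{0},\qquad X_{J}=zR_{J}/D(R_{J}),\qquad R_{J+1}=h_{J+1}+\Theta(R_{J}-X_{J}).
\]
Inductively $R_{J}\geq h$, so $0\leq X_{J}\leq R_{J}$ and $D(X_{J})=z$. All these elements lie in a single $\cP_{K}$. Since $R_{J}=F_{J}-\sum_{j<J}\Theta^{J-j}(X_{j})$, we have $D(R_{J})\geq D(F_{J})-u_{J}\geq\frac{11}{12}D(F_{J})$. Thus $D(X_{J}A)\leq\frac{3}{11}z$ by \eqref{eq:count}, and $X_{J}\leq2z/(11u_{J})\to0$ strongly.

Summing the inequalities $U(R_{j+1})\leq U(h_{j+1})+U(R_{j})-U(X_{j})$ shows that the means $\bar{X}_{J}=\frac{1}{J}\sum_{j<J}X_{j}$ satisfy
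\[
U(\bar{X}_{J})\leq\tfrac{J+1}{J}U(h)+\tfrac{l}{J}U(x).
\]
So $\norm{U(\bar{X}_{J})}\leq2$ for large $J$. The tails $\Theta^{k}(U(\bar{X}_{J}))$ tend to $0$ ultraweakly, uniformly in $J$, and $\bar{X}_{J}\to0$. Hence $U(\bar{X}_{J})\to0$ ultraweakly. Also $D(\bar{X}_{J})=z$ and $D(\bar{X}_{J}Y)\geq\frac{8}{11}z$.

\smallskip
\emph{Step 4: the families.} Write $D(g)\bar{X}_{J}=\sum b_{j}$ as in the definition of $\cP_{K}$, and choose partial isometries $t_{i}\in Ng$ with $\sum t_{i}t_{i}^{*}=z$. The elements $v=t_{i}^{*}b_{j}^{1/2}$ of $g\fn$ satisfy $C_{v}C_{v}^{*}\leq K\pi(vv^{*})$ and
\[
\sum v^{*}v\leq\bar{X}_{J},\qquad D\Big(\sum vv^{*}\Big)=D(g),\qquad D\Big(\sum vYv^{*}\Big)\geq\tfrac{8}{11}D(g).
\]
Pass to a finite subfamily for which the last inequality holds with $\frac{2}{3}$ in place of $\frac{8}{11}$ on a central projection $z_{J}$, where $z_{J}\to z$. Now apply Dixmier's theorem in the finite algebra $gNg$, replacing each $v$ by finitely many scalar multiples of products $uv$ with $u$ unitary in $gNg$. After a slight rescaling we have a $g$-family $\bv$ with
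\[
B_{\bv}\leq U(\bar{X}_{J}),\qquad\norm{G_{\bv}}\leq K,\qquad\tfrac{1}{2}z_{J}g\leq(G_{\bv})_{00}\leq g.
\]
Let $G$ be the limit of $G_{\bv}$ along a subnet. It remains to see that $G$ is Toeplitz, for then we can take $T^{\pm}=G$. We have
\[
\Theta((G_{\bv})_{jk})-(G_{\bv})_{j+1,k+1}=\sum\Theta^{j+1}(v_{i})\Delta\Theta^{k+1}(v_{i}^{*}).
\]
For $j=k$ this is a positive contraction whose trace is at most $D(\Delta B_{\bv})$, and $D(\Delta B_{\bv})\to0$ ultraweakly. As $D$ is faithful and lower semicontinuous, these contractions tend to $0$. The case $j\neq k$ follows from the Cauchy-Schwarz inequality.
\end{proof}

We now remove the off-diagonal entries of $T^{\pm}$. The fixed point argument in the proof is modeled on that of Christensen and Evans \cite{CE}.

\begin{lem}\label{lem:average}
In the situation of Lemma \ref{lem:room}, there is an operator $G'$ with $\frac{1}{2}\pi(g')\leq G'\leq\pi(g')$ that has the following property. For all $y\in H$, $\eta\in\cH$ and $\kappa>0$ there is a $g'$-family $\bv$ with
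\[
\norm{B_{\bv}}\leq2n,\qquad\langle B_{\bv}y,y\rangle\leq\kappa,\qquad\norm{(G_{\bv}-G')\eta}\leq\kappa.
\]
\end{lem}

\begin{proof}
Write $g$ for $g'$, and let $\mathsf{s}$ be the backward shift on $\cH$. For $w\in\Theta^{d}(g)Ng$ the operator $R=\pi(w^{*})\mathsf{s}^{d}$ satisfies $RC_{v}=C_{w^{*}\Theta^{d}(v)}$. Call a map $\Lambda(X)=\sum R_{\alpha}XR_{\alpha}^{*}$ \emph{admissible} if it is built from finitely many such operators, with $\sum w_{\alpha}^{*}w_{\alpha}\leq g$ and $\sum R_{\alpha}^{*}R_{\alpha}\leq n$. The admissible maps form a convex set of normal contractions, and $\Lambda(G_{\bv})=G_{\bv'}$ for a $g$-family with $B_{\bv'}\leq nB_{\bv}$. The operators $G_{\bv}$ with $\norm{B_{\bv}}\leq2n$ and $\langle B_{\bv}y,y\rangle\leq\kappa$ form a convex set, whose weak and strong closures agree. So it suffices to find $G'$ in the ultraweak closure of the set of all $\Lambda(G)$.

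In case (a), let $\Lambda_{\infty}$ be compression by $\pi(g)$. In case (b), Lemma \ref{lem:rec}(i) and comparison theory show that $g\precsim\bigoplus_{\mu\geq n}p\Theta^{\mu}(g)$. So there are $w_{\mu}\in p\Theta^{\mu}(g)Ng$ with $\sum w_{\mu}^{*}w_{\mu}=g$. In the notation \eqref{eq:kd}, the elements $S^{k}w_{\mu}\in\Theta^{d}(g)Ng$, $n\leq\mu\leq m$, define a map $\Lambda_{m}$, which is admissible by the remark following \eqref{eq:kd}. Let $\Lambda_{\infty}$ be a point-ultraweak cluster point of the $\Lambda_{m}$. If $T$ is Toeplitz and $W$ is a loop of length $j$, $1\leq j\leq m$, then \eqref{eq:word} gives
\[
W^{*}\Lambda_{m}(T)_{j0}=\sum_{\mu}w_{\mu}^{*}\,pS^{*k}W^{*}S^{k}p\,\Theta^{\mu}(T_{j0})w_{\mu}=0.
\]

In either case, replace the triple $(T^{-},G,T^{+})$ by its image under $\Lambda_{\infty}$. The properties of the triple in Lemma \ref{lem:room}(2) persist, and in addition $W^{*}T_{j0}^{\pm}=0$ for every loop $W$ of length $j\geq1$. The unitaries $u\in gNg$ act on triples by conjugation with $\pi(u)$, and all these properties hold throughout the ultraweakly closed convex hull of the orbit. Let $\mathcal{C}$ be a minimal nonempty closed convex invariant subset of this compact hull.

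To a triple in $\mathcal{C}$ assign the column $\omega$ obtained by stacking the first columns of $T^{-}$ and $T^{+}$. Then $\omega^{*}\omega\in gNg$, and $u$ transforms it into $u\omega^{*}\omega u^{*}$. By minimality, an inequality $\omega^{*}\omega\leq\gamma$ with $\gamma$ central in $gNg$ holds everywhere on $\mathcal{C}$ if it holds somewhere.

Suppose that $\omega$ takes two values $\omega_{1}\neq\omega_{2}$. Let $\omega_{3}$ be their midpoint and $b=\frac{1}{4}(\omega_{1}-\omega_{2})^{*}(\omega_{1}-\omega_{2})$. By Dixmier's theorem there is a sequence of averages of inner automorphisms of $gNg$ that carries $\omega_{3}^{*}\omega_{3}$ and $b$, in norm, to central elements $\gamma$ and $\gamma'$. If $g$ is finite, then $\gamma'\neq0$. We can arrange this in type $\mathrm{III}$ too. There $b$ dominates a positive multiple of a nonzero projection $e$ with $e\sim c(e)g-e$, and we first average over a symmetry that exchanges the two.

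By operator convexity and compactness, $\omega^{*}\omega\leq\gamma$ somewhere on $\mathcal{C}$, hence everywhere. So $\omega_{3}^{*}\omega_{3}+b=\frac{1}{2}(\omega_{1}^{*}\omega_{1}+\omega_{2}^{*}\omega_{2})\leq\gamma$. Averaging gives $\gamma+\gamma'\leq\gamma$, which is absurd.

Thus $\omega$ is constant on $\mathcal{C}$. For a triple $(T^{-},G',T^{+})\in\mathcal{C}$ this says that $\Theta^{j}(x)T_{j0}^{\pm}=T_{j0}^{\pm}x$ for $x\in gNg$. By \eqref{eq:corner}, $T_{j0}^{\pm}=Wg$ for a loop $W$ of length $j$, so $(T_{j0}^{\pm})^{*}T_{j0}^{\pm}=0$ when $j\geq1$. Hence $T^{\pm}=\pi(T_{00}^{\pm})$, and $\frac{1}{2}\pi(g)\leq G'\leq\pi(g)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix a unit vector $\xi\in g_{0}H$ and let $\tilde{\xi}=(\xi,0,0,\ldots)\in\cH$. Put $t=1/(1+2n)$ and $\vartheta=(1-t/4)^{1/4}$. Starting from $r_{0}=0$ and $y_{0}=0$, we construct projections $g_{0}\geq g_{1}\geq\cdots$, elements $r_{k}\in g_{k}\fn$ and vectors $y_{k}\in H$ with
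\begin{equation}\label{eq:error}
\norm{\pi(g_{k})\tilde{\xi}-C_{r_{k}}y_{k}}\leq\vartheta^{2k}.
\end{equation}
Given the data at stage $k$, apply Lemma \ref{lem:room} to $g_{k}$ and $r_{k}$ with a large $\lambda$. We obtain $g_{k+1}=g'$ with
\begin{equation}\label{eq:loss}
\norm{(g_{k}-g_{k+1})\xi}\leq2^{-k-1}(1+\norm{r_{k}})^{-1}.
\end{equation}
Put $r=g_{k+1}r_{k}$ and $\eta=\pi(g_{k+1})\tilde{\xi}-C_{r}y_{k}$, so that $\norm{\eta}\leq\vartheta^{2k}$. Let $\bv$ be given by Lemma \ref{lem:average} for $y_{k}$, $\eta$ and a small $\kappa$. With independent random variables $\varepsilon_{i}$, uniformly distributed on $\mathbb{T}$, set
\[
v=\sum\varepsilon_{i}v_{i},\qquad y'=YC_{v}^{*}\eta,\qquad r_{k+1}=r+\vartheta^{k}v,\qquad y_{k+1}=y_{k}+t\vartheta^{-k}y'.
\]
The new error is
\[
\eta'=(\eta-tC_{v}y')-\vartheta^{k}C_{v}y_{k}-t\vartheta^{-k}C_{r}y'.
\]
Let $\Gamma=\langle G_{\bv}\eta,\eta\rangle$. Since $Y^{2}\leq Y$ and $YC_{r}^{*}C_{r}Y\leq Y/\lambda$, we have
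\[
\mathbb{E}\norm{y'}^{2}\leq\Gamma,\quad\mathbb{E}\norm{C_{r}y'}^{2}\leq\Gamma/\lambda,\quad\mathbb{E}\norm{C_{v}y_{k}}^{2}\leq\kappa,\quad\mathbb{E}\norm{v^{*}\xi}^{2}\leq1.
\]
The variables $1$ and $\varepsilon_{i}\bar{\varepsilon}_{j}$, $i\neq j$, are orthonormal. Therefore
\begin{align*}
\mathbb{E}\norm{\eta-tC_{v}y'}^{2} & =\norm{\eta-tG_{\bv}\eta}^{2}+t^{2}\sum_{i\neq j}\norm{C_{v_{i}}YC_{v_{j}}^{*}\eta}^{2}\\
 & \leq\norm{\eta-tG_{\bv}\eta}^{2}+2nt^{2}\Gamma.
\end{align*}
If $G_{\bv}$ is replaced by $G'$, the last expression changes by $O(\kappa)$ and becomes at most $\norm{\eta}^{2}-t\langle G'\eta,\eta\rangle\leq(1-t/2)\norm{\eta}^{2}$. So if $\lambda$ is large and $\kappa$ is small, depending only on $k$ and $n$, then
\[
\mathbb{E}\Big(\norm{\eta'}^{2}+\tfrac{t}{10}\norm{y'}^{2}+\tfrac{t}{10}\vartheta^{4k}\norm{v^{*}\xi}^{2}\Big)\leq(1-t/4)\vartheta^{4k}=\vartheta^{4k+4}.
\]
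Choose values of the $\varepsilon_{i}$ for which the quantity in parentheses does not exceed its mean. Then \eqref{eq:error} holds at stage $k+1$. Moreover $\norm{y_{k+1}-y_{k}}=O(\vartheta^{k})$ and, by \eqref{eq:loss}, $\norm{r_{k+1}^{*}\xi-r_{k}^{*}\xi}=O(\vartheta^{k}+2^{-k})$.

Let $x=\lim r_{k}^{*}\xi$ and $y=\lim y_{k}$. By \eqref{eq:error} and \eqref{eq:loss}, $\langle y,x\rangle=\lim\langle g_{k}\xi,\xi\rangle\geq\frac{2}{3}$. On the other hand, for $j\geq1$ and $T\in E_{j}$,
\[
\langle y,Tx\rangle=\lim_{k}\langle\Theta^{j}(r_{k})y_{k},T\xi\rangle=0.
\]
Let $e\in N$ be the projection onto $\overline{N'x}$, and let $P=\bigvee_{j\geq0}\Theta^{j}(e)$. By \eqref{eq:Ek}, $\Theta(P)y=0$, while $Py\neq0$. This contradicts conservativity.
\end{proof}

\section{The Proof of Theorem \ref{thm:main}}

Let $\sigma$ be faithful and $\fz$ isometric. We identify $M$ with $\sigma(M)$ and $E^{\otimes n}$ with $E_{n}$. If $z$ is periodic for $\Theta_{\fz}$, with unitary $S$, then $S\in E_{n}$ commutes with $M$, and $zE_{n}=SS^{*}E_{n}=SM$ is isomorphic to $Mz$. So if $E$ is aperiodic, Theorem \ref{thm:Hopf} gives $\cV_{ac}(\fz)=\cV_{w}(\fz)$.

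Now let $\fz$ be any point of $\overline{\mathbb{D}(E,\sigma)}$, with minimal isometric dilation $\mathfrak{v}$ on $K\supseteq H$. If $\mathfrak{v}$ is absolutely continuous, so is its compression $\fz$. Suppose that $\fz$ is absolutely continuous. The space $K\ominus H$ carries an induced representation, so it lies in $\cV_{ac}(\mathfrak{v})$. By commutant lifting \cite[Theorem 4.4]{MS98}, an intertwiner from an induced representation into $H$ is the compression of one into $K$. Theorem \ref{thm:MS}(i) now gives $\cV_{ac}(\mathfrak{v})=K$. This proves the last assertion of the theorem.

\begin{proof}[Proof of the Converse]
Suppose $z\cdot E^{\otimes n}\cong Mz$ with $z\neq0$. Since $\varphi$ is faithful, there is a faithful representation of $M$ whose disc contains a unitary $\fz_{0}$ (compare \cite{Sk}). Indeed, if $M$ acts faithfully on $H$ with infinite multiplicity, there is an isometric module map $t:H\to E\otimes H$. The inductive limit $K$ of the spaces $E^{\otimes k}\otimes H$ along the maps $I\otimes t$ satisfies $E\otimes K\cong K$.

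Let $\fz$ be the tensor product of $\fz_{0}$ with the bilateral shift, acting on a space that we again call $H$, and let $\Theta=\Theta_{\fz}$. Wandering vectors span $H$, so $\fz$ is absolutely continuous. The generator of $zE_{n}$ is a loop $S$ with $S^{*}S=z$ and $SS^{*}=z\Theta^{n}(1)=z$. On each central summand of $zH$ it is a bilateral shift. So for any arc $I$, the spectral projection $e=1_{I}(S)\in Nz$ has central support $z$.

The homomorphisms $\rho_{k}=z\Theta^{k}:N\to Nz$ are onto, because $\rho_{k}\Theta^{jn-k}=\mathrm{Ad}\,S^{j}$ when $jn>k$. They satisfy $\rho_{k}\Theta^{n}=\rho_{k+n}=\mathrm{Ad}\,S\circ\rho_{k}$. It follows that $\gamma_{k}=S^{*}\rho_{k}(S)$ commutes with $\rho_{k}(N)$, so it is a central partial isometry. Hence $\rho_{k}(e)=1_{I}(\gamma_{k}S)$, and this sequence has period $n$.

Let $q=\bigvee_{k}\Theta^{k}(e)$, so that $zq=\bigvee_{k<n}1_{I}(\gamma_{k}S)$. Take $I$ short, and choose a nonzero central $z'\leq z$ on which $\gamma_{0},\ldots,\gamma_{n-1}$ are nearly constant. Then $0\neq z'q\leq1_{I'}(S)$ for a proper closed subset $I'$ of $\mathbb{T}$. The projection $\rho_{k}(c(q))$ is central and dominates $e$, so it equals $z$. Therefore
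\[
q':=\bigvee_{k\geq0}\Theta^{k}(e+1-c(q))
\]
has $c(q')=1$ and $zq'=zq$. The restriction of $\fz$ to the invariant subspace $q'H$ is isometric and absolutely continuous, and $M$ acts faithfully there. If $h\in q'H$ is wandering, then so is $z'h$. The spectral measure of $S$ at $z'h$ is then a multiple of Lebesgue measure carried by $I'$, so $z'h=0$. Thus wandering vectors do not span $q'H$.
\end{proof}

\section{The Proofs of Theorem \ref{thm:reflexive} and Corollary \ref{cor:NP}}

We return to an arbitrary normal endomorphism $\Theta$ of $N\subseteq B(H)$, and write $\Theta$ also for its ampliations. The first point is that finite ampliation creates no new wandering projections, even on the periodic part. The proof uses the comparison of actions introduced in \cite{CT}.

\begin{lem}\label{lem:ampl}
The entries of a wandering projection $w'\in M_{m}(N)$ lie in $c(p_{w})\fn$. If $p_{ac}=p_{w}$, this holds also for $m=\infty$.
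\end{lem}

\begin{proof}
The diagonal entries of $w'$ are summable, so all its entries lie in $c(p_{ac})\fn$. It remains to exclude, for finite $m$, a nonzero wandering $w'\in M_{m}(Nz_{*})$. By Theorem \ref{thm:Hopf} we may assume that $z_{*}=1$ and that $\Theta=\theta$ is a conservative automorphism. Shrinking $w'$, we may assume that $w'\sim w\otimes e_{11}$, where $w\in N$ is abelian or is a sum of $m$ equivalent projections $w_{1},\ldots,w_{m}$.

On $N\bar{\otimes}B(\ell^{2}(\mathbb{Z})\oplus\mathbb{C}^{m})$ let $\tilde{\theta}=\theta\otimes\mathrm{Ad}(\text{shift}\oplus1)$, and let $Q$ be its fixed point algebra. The coordinates of $\mathbb{C}^{m}$ give equivalent projections $P_{1},\ldots,P_{m}\in Q$. With matrix units $f_{jk}$ on $\ell^{2}(\mathbb{Z})$, the map $x\mapsto\hat{x}=\sum_{k}\theta^{k}(x)\otimes f_{kk}$ is a homomorphism of $N$ into $Q$. If $V$ is a partial isometry from $w\otimes f_{00}$ to $w'$, then $\sum_{k\in\mathbb{Z}}\tilde{\theta}^{k}(V)$ shows that $\hat{w}\precsim P_{1}+\cdots+P_{m}$ in $Q$.

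When $w=\sum w_{i}$, comparison gives $\hat{w}_{1}\precsim P_{1}$ in $Q$. A partial isometry of $Q$ that implements this carries $w_{1}\otimes f_{00}$ to a nonzero wandering projection under $P_{1}$. This contradicts conservativity.

When $w$ is abelian, choose a nonzero central $z\leq c(w)$ and $n\geq1$ such that $\theta^{n}$ fixes $Zz$ pointwise, with $n$ as small as possible. These exist by Theorem \ref{thm:Hopf}. By minimality we can shrink $z$ so that $z\theta^{k}(z)=0$ for $0<k<n$. Replace $w$ by $zw$. Now $\theta^{j}(w)Nw=0$ unless $n$ divides $j$, and there is a partial isometry $u$ from $w$ to $\theta^{n}(w)$, as both are abelian with central support $z$. By Fej\'er summation, $\hat{w}Q\hat{w}$ is generated by $\widehat{Zw}$ and the unitary $\sum_{k}\theta^{k}(u)\otimes f_{k+n,k}$, and these commute. So $\hat{w}$ is abelian in $Q$. Hence $\hat{w}\precsim P_{1}$, and we reach the same contradiction.
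\end{proof}

\begin{lem}\label{lem:commute}
Suppose that for every wandering $w$ the operator $T\in B(H)$ leaves $U(w)H$ invariant and $\norm{TU(w)}\leq1$. Then there is a contraction $F$ on $\cH$ such that $TC_{v}^{*}=C_{v}^{*}F$ for all $v\in c(p_{w})\fn$.
\end{lem}

\begin{proof}
Call a projection $e$ \emph{good} if there is a contraction $F$ on $\pi(e)\cH$ with $TC_{v}^{*}=C_{v}^{*}F$ there for all $v\in e\fn$. Goodness passes to equivalent projections and to orthogonal sums. So it suffices to find a nonzero good projection under each nonzero wandering $w$.

We restrict all operators $C_{v}^{*}$, $v\in w\fn$, to $\pi(w)\cH$. By Lemma \ref{lem:pw}, $T$ leaves the range of such an operator invariant if the operator is bounded below. Let $J=C_{w}^{*}$ and $F=J^{*}TJ$, so that $TJ=JF$. Suppose that $J'=C_{v'}^{*}$ is an isometry with $TJ'=J'F$, and let $X=C_{v}^{*}$ be arbitrary. For small $t$, the operator
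\[
t(TX-XF)=T(J'+tX)-(J'+tX)F
\]
has its range in that of $J'+tX$. Letting $t\to0$, we see that the range of $TX-XF$ lies in that of $J'$. So $w$ is good if the ranges of the isometries $J'$ with $TJ'=J'F$ intersect in $0$. We note three situations in which $w$ is good.

(1) There is a wandering projection $w+w_{2}$ with $w_{2}\sim w$. A partial isometry $v$ from $w_{2}$ to $w$ gives an isometry $J_{2}=C_{v}^{*}$ with range orthogonal to that of $J$. The ranges of $J$, $J_{2}$ and $J+J_{2}$ are invariant, which forces $TJ_{2}=J_{2}F$.

(2) There is a wandering $w_{2}\leq\Theta(U(w))$ with $w_{2}\sim w$. Now $J_{2}=JR$, where $R=J^{*}J_{2}$ is a strictly lower triangular Toeplitz isometry of $\pi(w)\cH$, hence a unilateral shift. The operators $JR^{k}$ and $J(R-\zeta)$ have the form $C_{v}^{*}$ with $v\in w\fn$. So $F$ leaves the range of $R-\zeta$ invariant for $|\zeta|<1$. Then $F^{*}$ commutes with $R^{*}$ on the eigenspaces of $R^{*}$, which span; this is Sarason's argument \cite{Sa}. Hence $TJR^{k}=JR^{k}F$ for all $k$, and the ranges of the $JR^{k}$ intersect in $0$.

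(3) $w$ is central and abelian. Then $F$ commutes with $\pi(\chi)$ for each projection $\chi\leq w$, and $C_{v}^{*}=J\pi(v^{*})$ for $v\in w\fn=Nw$.

If $w$ is not abelian, a nonzero subprojection satisfies (1). Let $w$ be abelian and $z=c(w)$. If $z$ dominates a nonzero wandering central projection $z'$, then either $z'w=z'$ and (3) applies, or a nonzero subprojection of $z'w$ satisfies (1). Otherwise consider the first return
\[
w_{1}=\sum_{k\geq1}z\,\Theta(z^{\perp})\cdots\Theta^{k-1}(z^{\perp})\,\Theta^{k}(w)\leq\Theta(U(w)).
\]
It is a wandering projection. The central projection $z-c(w_{1})$ is orthogonal to $\Theta^{k}(z)$ for all $k\geq1$, so it is wandering, hence zero. Thus $w\precsim w_{1}$, and (2) applies.
\end{proof}

For $b\in M_{m}(N)$ with $b^{*}b$ summable, let $X_{j}:\cH\to H^{(m)}$ be the column $(C_{b_{ji}}^{*})_{i}$. Then $U(b^{*}b)=\sum_{j}X_{j}X_{j}^{*}$. If the entries of $b$ lie in $c(p_{w})N$ and $T$ is as in Lemma \ref{lem:commute}, then $T^{(m)}X_{j}=X_{j}F$, and so
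\begin{equation}\label{eq:Lyap}
T^{(m)}U(b^{*}b)T^{(m)*}\leq U(b^{*}b).
\end{equation}
This holds for $m=\infty$ as well.

\begin{proof}[Proof of Theorem \ref{thm:reflexive}]
By \eqref{eq:Ek}, the invariant subspaces of the $m$-fold ampliation of $\fz\times\sigma$ are the ranges of the projections $P\in M_{m}(N)$ with $\Theta(P)\leq P$. Each has a Wold decomposition $P=P_{\infty}+U(w')$, where $P_{\infty}=\lim\Theta^{k}(P)$ is fixed and $w'=P-\Theta(P)$ is wandering.

Let $T$ be a contraction that leaves every invariant subspace of $\mathcal{S}$ invariant. The fixed projections of $N$ reduce $\mathcal{S}$, so $T$ commutes with all fixed elements of $N$. Hence $T^{(m)}$ commutes with $P_{\infty}$. By Lemma \ref{lem:ampl} and \eqref{eq:Lyap} with $b=w'$, it also leaves the range of $U(w')$ invariant. So $T^{(m)}$ leaves $PH^{(m)}$ invariant for every finite $m$ and every $P$, which means that $T\in\mathcal{S}$. If $p_{ac}=p_{w}$ we may take $m=\infty$, and then $T$ lies in the ultraweak closure. If there is no nonzero wandering vector, every invariant subspace reduces $\mathcal{S}$, so the reflexive algebra $\mathcal{S}$ is self-adjoint.
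\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:NP}]
Necessity is part of Theorem \ref{thm:MS}(ii). Conversely, $p_{w}=1$ for $\Theta_{\fz}$ by Theorem \ref{thm:main}, and the hypothesis says that Lemma \ref{lem:commute} applies to $T=W$. So \eqref{eq:Lyap} holds for every pure superharmonic element at every matrix level, and Theorem \ref{thm:MS}(ii) provides $F$.
\end{proof}

\end{document}
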